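\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[top=25mm, bottom=25mm, left=28mm, right=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}

\title{Rainbow Tur\'an numbers of subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F^k$ be the graph obtained from a multigraph $F$ by turning every edge into a path of length $k$, and let $\ex^*(n,H)$ denote the rainbow Tur\'an number of $H$. Janzer proved that $\ex^*(n,F^k)=O(n^{1+1/k})$ when $F$ has two vertices, that is, for even cycles and theta graphs. We prove this bound whenever $F^k$ is bipartite. It is tight if $F$ has a multiple edge, and we show that the exponent can be lowered in every other case.

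Our main result gives the optimal saving for a large family. If $F$ is a bipartite graph whose degrees on one side are at most $s$, and $s\geq k\geq 2$, then $\ex^*(n,F^k)=O(n^{1+\frac{s-1}{sk}})$. This is tight for $F=K_{s,t}$ with $t$ large. The proof combines a Schatten norm estimate for walks that repeat a colour with complex interpolation. We also give applications to linear hypergraphs and to colour-isomorphic subgraphs.
\end{abstract}

\section{Introduction}

This paper is about finding subdivisions of a fixed graph, with no repeated colour, at the density at which uncoloured subdivisions are known to appear. We describe the results on rainbow Tur\'an numbers first and then two applications.

\subsection{Rainbow Tur\'an numbers}

As usual, $\ex(n,H)$ is the largest number of edges in an $H$-free graph on $n$ vertices. Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV} introduced the \emph{rainbow Tur\'an number} $\ex^*(n,H)$. It is the largest number of edges in an $n$-vertex graph with a proper edge-colouring in which every copy of $H$ repeats a colour. They showed that the two functions are asymptotically equal unless $H$ is bipartite. They also proved that $\ex^*(n,C_{2k})=\Omega(n^{1+1/k})$ for all $k\geq 2$, and conjectured a matching upper bound. Janzer proved the conjecture, and extended it to the theta graph $\theta_{k,t}$, which consists of $t$ internally disjoint paths of length $k$ between two vertices.

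\begin{theorem}[Janzer \cite{Jrainbow}] \label{thm:janzer}
If $k,t\geq 2$, then $\ex^*(n,\theta_{k,t})=\Theta(n^{1+1/k})$.
\end{theorem}

For a loopless multigraph $F$, let $F^k$ be obtained by replacing the edges of $F$ with internally disjoint paths of length $k$. This graph is bipartite exactly when $k$ is even or $F$ is bipartite. Theta graphs correspond to multigraphs with two vertices.

Without colours, much is known about $F^k$. Settling conjectures of Conlon and Lee \cite{CL}, Janzer \cite{Jlonger} proved for even $k$ that $\ex(n,F^k)=O(n^{1+1/k})$, with a power saving when $F$ is simple. Conlon, Janzer and Lee \cite{CJL} had obtained a power saving for simple bipartite $F$ and every $k$. For complete bipartite graphs the exponent is known. In the next theorem, the lower bound comes from the construction of Bukh and Conlon \cite{BC}, and the case $k=2$ is from \cite{CJL}.

\begin{theorem}[Janzer \cite{Jbip}] \label{thm:uncoloured}
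If $s,t,k\geq 2$, then $\ex(n,K_{s,t}^k)=O(n^{1+\frac{s-1}{sk}})$. This is tight when $t$ is large in terms of $s$ and $k$.
\end{theorem}

These proofs produce many vertex-disjoint paths or spiders with prescribed ends. All of them might use one particular colour, so the arguments do not carry over to the rainbow problem. Rainbow subdivisions have instead been studied through expansion, by Jiang, Methuku and Yepremyan \cite{JMY}, by Jiang, Letzter, Methuku and Yepremyan \cite{JLMY} and by Tomon \cite{Tomon}. For $K_t^k$, the best bounds of this kind that we know of have the form $O(n^{1+c/k})$ with a large constant $c$.

Our first result removes that constant. It also identifies the subdivisions for which the exponent $1+1/k$ is correct.

\begin{theorem} \label{thm:multi}
Let $k\geq 2$ and let $F$ be a loopless multigraph such that $F^k$ is bipartite.
\begin{enumerate}[label=(\roman*)]
\item If $F$ has a multiple edge, then $\ex^*(n,F^k)=\Theta(n^{1+1/k})$.
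\item If $F$ is simple, then $\ex^*(n,F^k)=O(n^{1+1/k-\eps})$ for some $\eps=\eps(F,k)>0$.
\end{enumerate}
\end{theorem}

F\"uredi \cite{Furedi} and Alon, Krivelevich and Sudakov \cite{AKS} showed that $\ex(n,F)=O(n^{1+\frac{s-1}{s}})$ if $F$ is bipartite and its degrees on one side are at most $s$. The subdivision conjecture of Kang, Kim and Liu \cite{KKL} predicts that subdividing every edge once halves the excess of the exponent over $1$. Our main theorem shows that for these graphs, paths of length $k\leq s$ divide the excess by $k$, even if the copy has to be rainbow.

\begin{theorem} \label{thm:main}
Let $s\geq k\geq 2$, and let $F$ be a simple bipartite graph in which all vertices on one side have degree at most $s$. Then
$$\ex^*(n,F^k)=O\left(n^{1+\frac{s-1}{sk}}\right).$$
\end{theorem}

Since $\ex^*\geq\ex$, the lower bound in Theorem \ref{thm:uncoloured} gives the following.

\begin{corollary} \label{cor:tight}
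If $s\geq k\geq 2$ and $t$ is large in terms of $s$ and $k$, then
$$\ex^*(n,K_{s,t}^k)=\Theta\left(n^{1+\frac{s-1}{sk}}\right).$$
\end{corollary}

For $k=2$ the condition $s\geq k$ is no restriction, and the exponent is $\frac32-\frac1{2s}$. For larger $k$ we have not been able to remove the condition; see Section \ref{sec:remarks}.

\subsection{Linear hypergraphs}

A hypergraph is \emph{linear} if any two of its edges share at most one vertex. For $r\geq 3$, the \emph{$r$-expansion} of a graph $H$ is formed by adding $r-2$ new vertices to each edge, with different new vertices for different edges. Collier-Cartaino, Graber and Jiang \cite{CGJ} proved that a linear $r$-graph on $n$ vertices without the expansion of $C_{2k}$ has $O(n^{1+1/k})$ edges. The same holds for all bipartite subdivisions.

\begin{theorem} \label{thm:linear}
Let $r\geq 3$. Under the hypotheses of Theorem \ref{thm:multi} or Theorem \ref{thm:main}, the upper bound stated there also holds for the number of edges in an $n$-vertex linear $r$-graph without the $r$-expansion of $F^k$.
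\end{theorem}

\subsection{Colour-isomorphic subdivisions}

Conlon and Tyomkyn \cite{CT} defined $f_r(n,H)$ as the least number of colours in a proper edge-colouring of $K_n$ that has no $r$ vertex-disjoint copies of $H$ which are isomorphic as coloured graphs. Janzer \cite{Jrainbow} proved the first assertion below for $F^k=C_{2k}$.

\begin{theorem} \label{thm:repeated}
Let $k,r\geq 2$ and let $F$ be a loopless multigraph such that $F^k$ is bipartite. Then
$$f_r(n,F^k)=\Omega\left(n^{\frac{r}{r-1}\cdot\frac{k-1}{k}}\right).$$
If $F$ is simple, the exponent can be increased by a positive constant depending on $F$, $k$ and $r$.
\end{theorem}

\subsection{Overview of the proof}

As in \cite{Jrainbow}, we pass to an almost regular subgraph and show that most homomorphisms from a suitable graph are rainbow. Suppose that the host has $n$ vertices and degrees of order $d$. There are two cases.

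Assume first that the number of closed walks of length $2k$ is much larger than $nd^k$. Then most of them are rainbow, so a typical pair of antipodal vertices is joined by many paths with disjoint sets of colours. Take such a pair and several independent random paths between its vertices. Any two of these paths form a typical cycle, in which \emph{their midpoints} are antipodal. The midpoints are therefore pairwise well connected, and they can serve as the branch vertices of a rainbow $F^k$.

In the other case, the $2k$-th moment of the spectrum is $O(nd^k)$. To prove Theorem \ref{thm:main}, we then count homomorphisms from $\theta_{2k,s}$. Those in which every path repeats a colour are controlled by the sum of the $s$-th powers of the entries of a positive semidefinite matrix $M$. Such a sum is not a spectral quantity. However, an inequality of Hausdorff--Young type bounds it in terms of $\tr M^{s/(s-1)}$, once a few vertices have been discarded. Our key lemma bounds this trace by the spectral moment of order $(2k-2)s/(s-1)$. That order is at most $2k$ precisely when $s\geq k$.

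\medskip

Section \ref{sec:key} contains the key lemma and the interpolation inequality. We prove Theorem \ref{thm:multi} in Section \ref{sec:multi} and Theorem \ref{thm:main} in Section \ref{sec:main}. The applications are deduced in Section \ref{sec:app}, and Section \ref{sec:remarks} lists what remains open.

\medskip

\textbf{Notation.} For a graph $G$, we write $A$ for the adjacency matrix and $\delta,\Delta$ for the minimum and maximum degree. A \emph{$k$-walk} or \emph{$k$-path} has $k$ edges. We put $h_j=\tr A^{2j}$, which is the number of homomorphisms $C_{2j}\to G$, and $|A|=(A^2)^{1/2}$, with $|A|^0=I$. The relation $X\preceq Y$ means that $Y-X$ is positive semidefinite. The symbol $X^p$ denotes a matrix power, while $X(y,z)^p$ is a power of an entry.

\section{The key lemma} \label{sec:key}

\subsection{Labelled graphs}

It is convenient to treat repeated colours and repeated vertices in the same way. The \emph{elements} of a graph are its vertices and its edges.

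\begin{definition}
A \emph{$\rho$-labelling} of a graph $G$ assigns a set of at most $\rho$ labels to each element, and a non-empty set to each vertex. A homomorphism $H\to G$ is \emph{rainbow} if the images of any two distinct elements of $H$ have disjoint label sets. The labelling is \emph{proper} if every path with one or two edges is rainbow. It is \emph{separating} if distinct vertices have disjoint label sets.
\end{definition}

A rainbow homomorphism is injective, and we call its image a rainbow copy of $H$. A proper edge-colouring gives a proper separating $1$-labelling: label each edge by its colour and each vertex by itself. We shall prove the following two statements. They imply Theorems \ref{thm:multi} and \ref{thm:main}, because the lower bound in Theorem \ref{thm:multi}(i) follows from $C_{2k}\subseteq F^k$ and \cite{KMSV}.

\begin{theorem} \label{thm:multi-labelled}
Let $k\geq 2$, $\rho\geq 1$, and let $F$ be a loopless multigraph with $F^k$ bipartite. A properly $\rho$-labelled $n$-vertex graph with no rainbow $F^k$ has $O(n^{1+1/k})$ edges. If $F$ is simple, it has $O(n^{1+1/k-\eps})$ edges for some $\eps=\eps(F,k)>0$.
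\end{theorem}

\begin{theorem} \label{thm:main-labelled}
Let $s,k,F$ be as in Theorem \ref{thm:main} and let $\rho\geq 1$. An $n$-vertex graph with a proper separating $\rho$-labelling and no rainbow $F^k$ has $O(n^{1+\frac{s-1}{sk}})$ edges.
\end{theorem}

For the rest of this section, $k\geq2$ and $G$ is a properly $\rho$-labelled graph on $n$ vertices. For a vertex $u$ and a label $c$, at most one neighbour $v$ of $u$ is such that $v$ or $uv$ carries $c$. Choosing the vertices of a walk one at a time, we obtain two facts.
\begin{enumerate}[label=(W\arabic*)]
\item \label{W1} Given $x$ and $c$, at most $\Delta^{k-1}$ of the $k$-walks starting at $x$ carry $c$ at a prescribed position other than the initial vertex.
\item \label{W2} At most $2k^2\rho n\Delta^{k-1}$ of the $k$-walks in $G$ are not rainbow.
\end{enumerate}

\subsection{The statements}

A $k$-walk has $2k-1$ \emph{inner positions}, namely its $k$ edges and its $k-1$ internal vertices. For an inner position $i$ and a label $c$, let $B_{i,c}(y,z)$ be the number of $k$-walks from $y$ to $z$ that carry $c$ at position $i$. Define
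$$B_c=\sum_i B_{i,c}\qquad\text{and}\qquad M=\sum_c B_c^2.$$
Reversing walks shows that $B_c$ is symmetric, so $M$ is positive semidefinite. The entry $M(y,y')$ is at least the number of $2k$-walks from $y$ to $y'$ in which some label occurs at an inner position of each half.

\begin{lemma} \label{lem:key}
For every $1\leq p\leq 2$,
$$\tr M^p\leq 32k^4\rho^2\Delta^p\,\tr|A|^{(2k-2)p}.$$
\end{lemma}

The case $p=1$ has the following consequence. It plays the role that the key lemma of \cite{Jrainbow} plays in that paper.

\begin{corollary} \label{cor:cycles}
At most $32k^5\rho^2\Delta h_{k-1}$ homomorphisms $C_{2k}\to G$ are not rainbow.
\end{corollary}

To pass from traces to entries, we use the next inequality.

\begin{lemma} \label{lem:interpolation}
Let $X$ be a real positive semidefinite matrix, let $s\geq2$, and put $p=s/(s-1)$. Suppose that $\Omega$ is a set of indices with $X^p(u,u)\leq D$ for all $u\in\Omega$. Then
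$$\sum_{u,v\in\Omega}|X(u,v)|^s\leq D^{s-2}\tr X^p.$$
\end{lemma}

\subsection{The proofs}

We need two standard matrix inequalities. Let $X,Y$ be positive semidefinite. The Araki--Lieb--Thirring inequality \cite{Araki} states that
\begin{equation} \label{eq:ALT}
\tr(XYX)^p\leq\tr(X^{2p}Y^p)\qquad(p\geq1).
\end{equation}
For $1\leq p\leq2$ the function $t^p$ is operator convex. Hence Jensen's operator inequality \cite{HP} gives $(VXV^\T)^p\preceq VX^pV^\T$ for every contraction $V$. Take $V$ to be a row of blocks $\kappa^{-1/2}V_c$ and replace $X$ by a block diagonal matrix of copies of $X$. We find that if $\sum_cV_cV_c^\T\preceq\kappa I$, then
\begin{equation} \label{eq:Jensen}
\Big(\sum_cV_cXV_c^\T\Big)^p\preceq\kappa^{p-1}\sum_cV_cX^pV_c^\T\qquad(1\leq p\leq2).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Write $q=(2k-2)p$ and $\kappa=\rho\Delta$. We show for each inner position $i$ that
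\begin{equation} \label{eq:oneposition}
\tr\Big(\sum_cB_{i,c}B_{i,c}^\T\Big)^p\leq2\kappa^p\tr|A|^q.
\end{equation}
The left-hand side is the $2p$-th power of the Schatten $2p$-norm of the row of blocks $(B_{i,c})_c$. By the triangle inequality for this norm, (\ref{eq:oneposition}) implies $\tr M^p\leq(2k)^{2p}\cdot2\kappa^p\tr|A|^q$, which suffices.

Let $(\phi_u)$ be an orthonormal basis of eigenvectors of $A$, and let $\lambda_u\geq0$ be the absolute value of the eigenvalue of $\phi_u$. Note that if $Y$ is positive semidefinite, then $A^aYA^a$ and $|A|^aY|A|^a$ have the same eigenvalues, namely those of $Y^{1/2}A^{2a}Y^{1/2}$.

\medskip
\noindent\textbf{Case 1: position $i$ is an edge.} Let $E_c$ be the adjacency matrix of the set of edges carrying $c$. These edges form a matching, so $\sum_cE_c^2\preceq\kappa I$. We have $B_{i,c}=A^aE_cA^b$ for some $a,b\geq0$ with $a+b=k-1$. Thus the matrix in (\ref{eq:oneposition}) is $A^aYA^a$, where $Y=\sum_cE_cA^{2b}E_c$. By (\ref{eq:ALT}) and (\ref{eq:Jensen}),
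$$\tr(A^aYA^a)^p\leq\kappa^{p-1}\sum_c\tr\big(|A|^{2ap}E_c|A|^{2bp}E_c\big)=\kappa^{p-1}\sum_{u,v}\lambda_u^{2ap}\lambda_v^{2bp}P_{uv},$$
where $P_{uv}=\sum_c(\phi_u^\T E_c\phi_v)^2$. The matrix $P$ is symmetric, and $\sum_vP_{uv}=\sum_c\phi_u^\T E_c^2\phi_u\leq\kappa$. Since $\lambda_u^{2ap}\lambda_v^{2bp}\leq\lambda_u^q+\lambda_v^q$, we obtain (\ref{eq:oneposition}).

\medskip
\noindent\textbf{Case 2: position $i$ is a vertex.} Let $D_c$ be the diagonal $0/1$ matrix that marks the vertices carrying $c$. Distinct vertices with a common neighbour share no label. Hence $\sum_cD_cA^2D_c$ is diagonal, with entries at most $\kappa$. Now $B_{i,c}=A^aD_cA^b$ with $a,b\geq1$ and $a+b=k$, and the matrix in (\ref{eq:oneposition}) is $A^aYA^a$ with
$$Y=\sum_c(D_cA)A^{2b-2}(D_cA)^\T.$$
Apply (\ref{eq:ALT}), and then (\ref{eq:Jensen}) with $V_c=D_cA$. This gives
$$\tr(A^aYA^a)^p\leq\kappa^{p-1}\sum_{u,v}\lambda_u^{2ap}\lambda_v^{(2b-2)p+2}P_{uv},$$
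where this time $P_{uv}=\sum_c(\phi_u^\T D_c\phi_v)^2$. Again $P$ is symmetric, and
$$\sum_v\lambda_v^2P_{uv}=\sum_c\phi_u^\T D_cA^2D_c\phi_u\leq\kappa.$$
The exponents $2ap$ and $(2b-2)p+2$ are both at least $2$, and their sum is $q+2$. Therefore
$$\lambda_u^{2ap}\lambda_v^{(2b-2)p+2}\leq\lambda_u^q\lambda_v^2+\lambda_v^q\lambda_u^2,$$
and (\ref{eq:oneposition}) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cycles}]
Suppose that the images of two distinct elements of $C_{2k}$ share a label. By properness, these elements do not both belong to a single $1$-path. So a shortest arc between them has a vertex in its interior. The antipode of this vertex lies in the interior of the other arc. Cutting the cycle at this antipodal pair gives two $k$-walks with the same ends and a common label at inner positions. There are $k$ antipodal pairs, and each accounts for at most $\sum_c\sum_{y,z}B_c(y,z)^2=\tr M$ homomorphisms. Now use Lemma \ref{lem:key} with $p=1$.
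\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:interpolation}]
The argument is the one used for the Riesz--Thorin theorem. For $s=2$ the claim is trivial, so let $s>2$. Let $S$ be the sum to be bounded; we may assume that $S>0$. For $\operatorname{Re}z>0$, define $X^z$ through the spectral decomposition, with $0^z=0$. Put
$$g(\zeta)=\sum_{u,v\in\Omega}X^{p(1-\zeta/2)}(u,v)\,\operatorname{sgn}(X(u,v))\,|X(u,v)|^{s(1-\zeta/2)}.$$
This function is bounded and analytic on the strip $0\leq\operatorname{Re}\zeta\leq1$, and $g(2/s)=S$.

If $\operatorname{Re}z=p$, then the Cauchy--Schwarz inequality in an eigenbasis of $X$ gives
$$|X^z(u,v)|^2\leq X^p(u,u)X^p(v,v).$$
So $|g|\leq DS$ on the line $\operatorname{Re}\zeta=0$. If $\operatorname{Re}z=p/2$, then $\sum_{u,v}|X^z(u,v)|^2=\tr X^p$. So $|g|\leq(S\tr X^p)^{1/2}$ on the line $\operatorname{Re}\zeta=1$. Hadamard's three-lines theorem yields
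$$S\leq(DS)^{1-2/s}(S\tr X^p)^{1/s},$$
which rearranges to the required bound.
\end{proof}

\section{Subdivisions of arbitrary multigraphs} \label{sec:multi}

We begin with the usual reduction to almost regular graphs.

\begin{lemma}[Jiang--Seiver \cite{JS}] \label{lem:regular}
For every $0<\alpha<1$ there is $K=K(\alpha)$ with the following property. If $c\geq1$ and $n$ is large, then every $n$-vertex graph with at least $cn^{1+\alpha}$ edges has a subgraph with $m\geq n^{\frac{\alpha-\alpha^2}{2+2\alpha}}$ vertices, at least $\frac{2c}5m^{1+\alpha}$ edges, and $\Delta\leq K\delta$.
\end{lemma}

Thus, to prove a bound $O(n^{1+\alpha})$ in Theorem \ref{thm:multi-labelled} or \ref{thm:main-labelled}, it is enough to find a rainbow $F^k$ when
\begin{equation} \label{eq:regular}
\Delta\leq K\delta\qquad\text{and}\qquad\delta\geq Cn^\alpha,
\end{equation}
where $C$ is a constant of our choice and $n$ is large. We shall also use the power mean inequality for the eigenvalues, in the form
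\begin{equation} \label{eq:powermean}
\tr|A|^q\leq n(h_k/n)^{q/(2k)}\qquad(0<q\leq2k).
\end{equation}

\subsection{Graphs with many closed walks}

\begin{lemma} \label{lem:manywalks}
Let $k\geq2$, $\rho\geq1$, and let $F$ be a loopless multigraph with $F^k$ bipartite. There is $C_0=C_0(F,k,\rho)\geq1$ such that every properly $\rho$-labelled $n$-vertex graph with $h_k>C_0n\Delta^k$ contains a rainbow $F^k$.
\end{lemma}

\begin{proof}
Assume that $V(F)=\{1,\dots,t\}$ with $t\geq2$, and let $\tau$ be $\rho$ times the number of elements of $F^k$. By (\ref{eq:powermean}),
$$\Delta h_{k-1}\leq\Delta n^{1/k}h_k^{1-1/k}\leq C_0^{-1/k}h_k.$$
So by Corollary \ref{cor:cycles}, a uniformly random homomorphism $C_{2k}\to G$ fails to be rainbow with probability at most $\eta=32k^5\rho^2C_0^{-1/k}$.

Call a pair $(y,z)$ \emph{rich} if, for every set $T$ of at most $\tau$ labels, some rainbow $k$-path from $y$ to $z$ has no label from $T$ at an inner position. Suppose that $A^k(y,z)>0$ and that $T$ witnesses that $(y,z)$ is not rich. Then every $k$-walk from $y$ to $z$ is either not rainbow or carries one of the labels of $T$ at an inner position. For a uniformly random such walk, one of these at most $\tau+1$ events has probability at least $1/(\tau+1)$. If this event occurs for two walks, the closed walk that they form is not rainbow.

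Given the images of an antipodal pair, the two halves of a random homomorphism from $C_{2k}$ are independent and uniform. It follows that any prescribed antipodal pair is mapped to a pair that is not rich with probability at most $(\tau+1)^2\eta$.

Choose $(x,y)$ with probability $A^k(x,y)^2/h_k$. Then choose $k$-walks $Q_1,\dots,Q_t$ from $x$ to $y$ uniformly and independently. For $i\neq j$, the walks $Q_i$ and $Q_j$ form a uniformly random homomorphism from $C_{2k}$. If $k$ is even, let $w_i$ be the middle vertex of $Q_i$. If $k$ is odd, then $F$ is bipartite, and we let $w_i$ be the vertex reached along $Q_i$ after $(k-1)/2$ or $(k+1)/2$ steps, according to the side containing $i$. In both cases $w_i$ is an internal vertex of $Q_i$. Moreover, if $ij$ is an edge of $F$, then $w_i$ and $w_j$ are antipodal on the closed walk formed by $Q_i$ and $Q_j$.

Take $C_0$ so large that $t^2(1+(\tau+1)^2)\eta<1$. With positive probability, all these closed walks are rainbow and $(w_i,w_j)$ is rich for every edge $ij$ of $F$. In particular, $w_1,\dots,w_t$ have pairwise disjoint label sets. Use them as branch vertices and add the paths of $F^k$ one at a time. Richness allows each new path to avoid, at its inner positions, all labels used so far.
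\end{proof}

\subsection{Graphs with few closed walks}

\begin{proof}[Proof of Theorem \ref{thm:multi-labelled}]
The largest eigenvalue of $A$ is at least $\delta$, so $h_k\geq\delta^{2k}$. Under (\ref{eq:regular}) with $\alpha=1/k$, this gives $h_k\geq(C/K)^kn\Delta^k$. For large $C$, Lemma \ref{lem:manywalks} applies. This proves the first assertion.

Now let $F$ be simple. Put $t=\max(2,|V(F)|)$ and $\eps=1/(4tk^26^t)$. We may replace $F$ by $K_t$ if $k$ is even and by $K_{t,t}$ if $k$ is odd. Assume (\ref{eq:regular}) with $\alpha=1/k-\eps$ and $C=1$. By Lemma \ref{lem:manywalks}, we may also assume that $h_k=O(n\delta^k)$. Since $h_k\geq\delta^{2k}$, it follows that $\Delta=O(n^{1/k})$.

Let $\Gamma$ be the graph on $V(G)$ in which two vertices are adjacent if they are the ends of a rainbow $k$-path. Fix one such path for each edge of $\Gamma$. Every homomorphism $F\to\Gamma$ then extends to a homomorphism $F^k\to G$. Write $v=|V(F)|$.

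\medskip
\noindent\textbf{Claim 1.} Only $O(n^{v-1/k})$ of these extensions are not rainbow.

\noindent\textbf{Proof of Claim 1.} Define the support of a branch vertex of $F^k$ to be that vertex. Define the support of any other element to be the pair of ends of its path. Distinct elements with equal supports lie on the same path, so their images share no label. For elements $\beta,\beta'$ with different supports, we may assume that some $i\in V(F)$ lies in the support of $\beta$ but not in that of $\beta'$. Choose a neighbour $j$ of $i$ such that $\beta$ lies on the path from $j$ to $i$. Fix the images of all vertices of $F$ other than $i$. This determines the image of $\beta'$. By \ref{W1}, at most $\rho\Delta^{k-1}=O(n^{1-1/k})$ choices for the image of $i$ give $\beta$ and $\beta'$ a common label. $\Box$

\medskip
\noindent\textbf{Claim 2.} Let $0\leq\gamma\leq1/(4k)$ and let $S\subseteq V(G)$ have size at least $n^{1-\gamma}$. If $k$ is even or $S=V(G)$, then $\Gamma[S]$ has $\Omega(n^{2-4\gamma-k\eps})$ edges.

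\noindent\textbf{Proof of Claim 2.} At least $|S|^2\delta^k/n$ of the $k$-walks have both ends in $S$. This is clear for $S=V(G)$. For even $k$ their number is $\|A^{k/2}\mathbf1_S\|_2^2\geq(|S|\delta^{k/2})^2/n$. Since $n^{2\gamma}=o(\delta)$, at least half of these walks are rainbow, by \ref{W2}. As $\sum_{y,z}A^k(y,z)^2=h_k$, the Cauchy--Schwarz inequality shows that they have at least
$$\frac1{h_k}\left(\frac{|S|^2\delta^k}{2n}\right)^2=\Omega\left(\frac{|S|^4\delta^k}{n^3}\right)$$
different ordered pairs of ends. Finally, $\delta^k\geq n^{1-k\eps}$. $\Box$

\medskip
Suppose that $k$ is odd. Then $\Gamma$ has $\Omega(n^{2-k\eps})$ edges. By two applications of convexity, there are $\Omega(n^{2t-t^2k\eps})$ homomorphisms $K_{t,t}\to\Gamma$. Since $t^2k\eps<1/k$, one of them has a rainbow extension by Claim 1.

Suppose that $k$ is even. We use local density, as Conlon and Lee \cite{CL} did for uncoloured subdivisions. Put $\gamma_i=6^ik\eps$, so that $\gamma_t=1/(4tk)$. If $0\leq i<t$ and $|S|\geq n^{1-\gamma_i}$, then $\Gamma[S]$ has $\Omega(n^{2-5\gamma_i})$ edges by Claim 2. Hence at least $n^{1-\gamma_{i+1}}$ of its vertices have degree at least $n^{1-\gamma_{i+1}}$ in $\Gamma[S]$. Start with $S=V(G)$, and repeatedly choose such a vertex and pass to its neighbourhood in $S$. This produces at least $n^{t-t\gamma_t}=n^{t-1/(4k)}$ homomorphisms $K_t\to\Gamma$. Again Claim 1 completes the proof.
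\end{proof}

\section{Bounded degrees on one side} \label{sec:main}

In this section we prove Theorem \ref{thm:main-labelled}. Let $G$ have a proper separating $\rho$-labelling and satisfy (\ref{eq:regular}) with $\alpha=\frac{s-1}{sk}$. By Lemma \ref{lem:manywalks}, we may assume that
\begin{equation} \label{eq:fewwalks}
h_k\leq C_0n\Delta^k.
\end{equation}
Implied constants in this section may depend on $F,s,k,\rho$, but not on $C$.

\subsection{Discarding atypical vertices}

Let $\mathbf B$ be the matrix obtained by stacking the matrices $B_c$ vertically. Its rows are indexed by pairs $(y,c)$, and $M=\mathbf B^\T\mathbf B$. Put $N=\mathbf B\mathbf B^\T$, which has the same non-zero eigenvalues as $M$.

\begin{lemma} \label{lem:U}
There is a set $U\subseteq V(G)$ that misses at most $n/(8K^k)$ vertices and for which each of the sums
$$\sum_{y\in U}A^{2k}(y,y)^s,\qquad\sum_{y,y'\in U}M(y,y')^s,\qquad\sum_{y,y'\in U}\sum_{c,c'}N\big((y,c),(y',c')\big)^s$$
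is $O(n\Delta^{ks})$.
\end{lemma}

\begin{proof}
Let $p=s/(s-1)$. Then $1<p\leq2$, and $s\geq k$ gives $(2k-2)p\leq2k$. By Lemma \ref{lem:key}, (\ref{eq:powermean}) and (\ref{eq:fewwalks}),
$$\tr N^p=\tr M^p=O\big(\Delta^p\cdot n\Delta^{(k-1)p}\big)=O(n\Delta^{kp}).$$
By Markov's inequality, there is a set $U$ of the required size such that every $y\in U$ satisfies
$$A^{2k}(y,y)=O(\Delta^k),\qquad M^p(y,y)=O(\Delta^{kp}),\qquad\sum_cN^p\big((y,c),(y,c)\big)=O(\Delta^{kp}).$$
The bound on the first sum is immediate. Lemma \ref{lem:interpolation} shows that each of the other two is $O(\Delta^{kp(s-2)}\cdot n\Delta^{kp})$. Since $p(s-1)=s$, this is $O(n\Delta^{ks})$.
\end{proof}

\subsection{Most theta graphs are rainbow}

For $y,a\in U$, let $R(y,a)$ be the number of rainbow $k$-paths from $y$ to $a$; the internal vertices are unrestricted. Set $R(y,a)=0$ if $y\notin U$ or $a\notin U$. The matrix $R$ is symmetric, and we put $W=R^2$.

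An \emph{arm} from $y\in U$ to $y'\in U$ is a $2k$-walk whose two halves are rainbow and whose midpoint is in $U$. There are $W(y,y')$ such arms. A \emph{configuration} consists of a pair $(y,y')\in U^2$ and an ordered list of $s$ arms from $y$ to $y'$. We regard it as a homomorphism $\theta_{2k,s}\to G$. The number of configurations is
$$Z=\sum_{y,y'}W(y,y')^s=\sum_{a_1,\dots,a_s}\Big(\sum_y\prod_{j=1}^sR(y,a_j)\Big)^2.$$

\begin{lemma} \label{lem:mostrainbow}
For every $\sigma>0$, if $C$ is sufficiently large, then $Z>0$ and at most $\sigma Z$ configurations are not rainbow.
\end{lemma}

\begin{proof}
By \ref{W2} and the bound on $|V(G)\setminus U|$,
$$\sum_{y,a}R(y,a)\geq n\delta^k-2k^2\rho n\Delta^{k-1}-\frac{2n\Delta^k}{8K^k}\geq\frac{n\delta^k}2.$$
Using the Cauchy--Schwarz inequality, convexity and $\delta^{ks}\geq C^{ks}n^{s-1}$, we get
$$Z\geq n^{-s}\Big(\sum_y\Big(\sum_aR(y,a)\Big)^s\Big)^2\geq4^{-s}n^{2-s}\delta^{2ks}\geq4^{-s}C^{ks}n\delta^{ks}.$$
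In other words,
\begin{equation} \label{eq:xi}
n\Delta^{ks}\leq\xi Z,\qquad\text{where }\xi=4^s(K/C)^{ks}.
\end{equation}
We may assume that $\xi\leq1$.

Let $\eta=\min\{1,\sigma/(24s^2k\rho)\}$. Call a pair $(y,y')\in U^2$ \emph{bad} if at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $y=y'$;
\item $M(y,y')\geq\eta W(y,y')$;
\item $R(y,a)R(a,y')\geq\eta W(y,y')$ for some vertex $a$;
\item $(B_cR)(y,y')\geq\eta W(y,y')$ or $(B_cR)(y',y)\geq\eta W(y,y')$ for some label $c$.
\end{enumerate}

\noindent\textbf{Claim 1.} The number of configurations with a bad pair of ends is $O(\eta^{-s}\xi^{1/2}Z)$.

\noindent\textbf{Proof of Claim 1.} By Lemma \ref{lem:U}, pairs of types (a) and (b) contribute $O(\eta^{-s}n\Delta^{ks})$. Pairs of type (c) contribute at most $\eta^{-s}$ times
$$\sum_{a\in U}\Big(\sum_yR(y,a)^s\Big)^2\leq\sum_{a\in U}\Big(\sum_yR(y,a)^2\Big)^s\leq\sum_{a\in U}A^{2k}(a,a)^s=O(n\Delta^{ks}).$$
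For type (d), let $b_{y,c}$ be row $y$ of $B_c$ and let $r_{y'}$ be row $y'$ of $R$. Then $(B_cR)(y,y')=\langle b_{y,c},r_{y'}\rangle$. The contribution is at most $2\eta^{-s}$ times
$$\sum_{y,y'\in U}\sum_c\langle b_{y,c},r_{y'}\rangle^s=\Big\langle\sum_{y\in U}\sum_cb_{y,c}^{\otimes s},\ \sum_{y'\in U}r_{y'}^{\otimes s}\Big\rangle.$$
The squared norm of the first vector on the right is the third sum in Lemma \ref{lem:U}. The squared norm of the second vector is $Z$. So the inner product is $O((n\Delta^{ks}Z)^{1/2})$. The claim now follows from (\ref{eq:xi}). $\Box$

\medskip
\noindent\textbf{Claim 2.} If $(y,y')$ is not bad, then a proportion of at most $12s^2k\rho\eta$ of the configurations with ends $(y,y')$ are not rainbow.

\noindent\textbf{Proof of Claim 2.} Choose the $s$ arms uniformly and independently. Because (d) fails, any given label occurs at an inner position of a given half of a given arm with probability at most $\eta$.

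Consider first a single arm. Each half is rainbow, so a repeated label must involve one element from each half, neither of which is the midpoint. The vertices $y$ and $y'$ share no label, since they are distinct and the labelling is separating. Because (b) fails, the two halves have a common label at inner positions with probability at most $\eta$. A label of $y$ occurs at an inner position of the second half with probability at most $\rho\eta$, and the same holds for $y'$ and the first half. So the arm is not rainbow with probability at most $3\rho\eta$.

Now consider two different arms. It remains to compare their elements other than $y$ and $y'$. These elements carry at most $4k\rho$ labels on each arm. After conditioning on one arm, the probability that one of its labels occurs at an inner position of a half of the other arm is at most $8k\rho\eta$. The only remaining possibility is that the two midpoints share a label. They are then equal, and this has probability at most $\eta$ because (c) fails.

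Summing over arms and ordered pairs of arms gives at most
$$3s\rho\eta+s^2(8k\rho+1)\eta\leq12s^2k\rho\eta.\quad\Box$$

\medskip
By Claim 2, the pairs that are not bad give at most $\sigma Z/2$ configurations that are not rainbow. By Claim 1, the bad pairs give at most $\sigma Z/2$ more, provided that $C$ is large.
\end{proof}

\subsection{The embedding}

The last step is similar to dependent random choice. We use the midpoints of many arms with common ends as one side of $F$.

\begin{proof}[Proof of Theorem \ref{thm:main-labelled}]
Let $X$ and $Y$ be the sides of $F$, where every vertex of $Y$ has degree at most $s$. Put $m=\max(s,|X|)$, and let $\tau$ be $\rho$ times the number of elements of $F^k$. Apply Lemma \ref{lem:mostrainbow} with
$$\sigma=\frac1{2m^s(\tau+1)^2}.$$

For $\ba=(a_1,\dots,a_s)\in U^s$, a \emph{spider with leaves $\ba$} consists of a centre $y\in U$ and, for each $j$, a rainbow $k$-path from $y$ to $a_j$. We regard it as a homomorphism from $K_{1,s}^k$. A configuration is the same thing as an ordered pair of spiders with the same leaves, the leaves being the midpoints of its arms. In a uniformly random configuration, the two spiders are independent and uniform once $\ba$ is given.

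Call $\ba$ \emph{rich} if, for every set $T$ of at most $\tau$ labels, some rainbow spider with leaves $\ba$ carries no label from $T$ outside its leaves. Suppose that $\ba$ is the tuple of leaves of some spider and is not rich, with witness $T$. Then each spider with leaves $\ba$ is either not rainbow or carries a label from $T$ outside its leaves. One of these at most $\tau+1$ events has probability at least $1/(\tau+1)$. If it occurs for both spiders, the configuration is not rainbow. Consequently, the midpoints of a uniformly random configuration form a tuple that is not rich with probability at most $(\tau+1)^2\sigma$.

Choose $(y,y')$ with probability $W(y,y')^s/Z$. Then choose $m$ arms from $y$ to $y'$ uniformly and independently, and let $a_1,\dots,a_m$ be their midpoints. Any $s$ of these arms, in any order, form a uniformly random configuration. By the choice of $\sigma$, there is an outcome in which $(a_{i_1},\dots,a_{i_s})$ is rich for all distinct indices $i_1,\dots,i_s$. Since $s\geq2$, the vertices $a_1,\dots,a_m$ then have pairwise disjoint label sets.

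Map $X$ injectively to these vertices, and treat the vertices $u\in Y$ in turn. Extend the images of the neighbours of $u$ to an $s$-tuple $\ba$ of distinct vertices among $a_1,\dots,a_m$. Let $T$ be the set of all labels on the part of $F^k$ embedded so far. Take a rainbow spider with leaves $\ba$ that avoids $T$ outside its leaves. Map $u$ to its centre, and keep the paths leading to the images of the neighbours of $u$. The embedded graph stays rainbow at every step, and at the end it is a copy of $F^k$.
\end{proof}

\section{The applications} \label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Given a linear $r$-graph, choose a pair of vertices from each of its edges $e$. By linearity these pairs are distinct, so they form a graph $G$ with the same number of edges. Label each vertex by itself, and label the pair chosen from $e$ by the other $r-2$ vertices of $e$. This labelling is separating. It is also proper, because two hyperedges through a vertex have no other vertex in common. A rainbow $F^k$ in $G$ gives the $r$-expansion of $F^k$ in the hypergraph. The result follows from Theorems \ref{thm:multi-labelled} and \ref{thm:main-labelled}.
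\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:repeated}]
Consider a proper edge-colouring of $K_n$ with $Q$ colours and without $r$ vertex-disjoint colour-isomorphic copies of $F^k$. We may assume that $Q=o(n^2)$. We use the auxiliary graph $\mathcal G$ from \cite{Jrainbow}. Its vertices are the $r$-tuples of distinct vertices of $K_n$. Two tuples $x,y$ are adjacent if $x_1y_1,\dots,x_ry_r$ is a monochromatic matching. By convexity there are $\Omega(n^{2r}Q^{1-r})$ monochromatic matchings of size $r$, so $e(\mathcal G)=\Omega(n^{2r}Q^{1-r})$.

Label each tuple by its $r$ entries, and leave the edges unlabelled. Say that distinct edges $yx$ and $yz$ of $\mathcal G$ \emph{clash} if $x$ and $z$ share an entry. Given $y$ and $v\in V(K_n)$, at most $r$ neighbours of $y$ contain $v$. Indeed, such a neighbour is determined by the colour of the matching, which is the colour of $y_iv$ for some $i$. Hence each edge clashes with at most $2r^2$ others. We can therefore keep a proportion $1/(2r^2+1)$ of the edges so that no two of them clash. The resulting graph is properly $r$-labelled.

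A rainbow $F^k$ in this graph would give $r$ vertex-disjoint colour-isomorphic copies of $F^k$, one from each coordinate. By Theorem \ref{thm:multi-labelled},
$$n^{2r}Q^{1-r}=O\big(n^{r(1+\alpha)}\big),$$
where $\alpha=1/k$ in general and $\alpha=1/k-\eps$ for simple $F$. Thus $Q=\Omega(n^{\frac r{r-1}(1-\alpha)})$.
\end{proof}

\section{Concluding remarks} \label{sec:remarks}

\noindent\textbf{Long paths and small degrees.} The assumption $s\geq k$ was used only in Lemma \ref{lem:U}, to deduce a bound on $\tr|A|^{(2k-2)s/(s-1)}$ from a bound on $\tr A^{2k}$. For $s<k$, Theorem \ref{thm:main} can be applied with $k$ in place of $s$, which gives $\ex^*(n,K_{s,t}^k)=O(n^{1+(k-1)/k^2})$. The case $s=2$ is settled by Theorem \ref{thm:janzer}, as $K_{2,t}^k=\theta_{2k,t}$. The remaining cases are open.

\begin{question}
Let $3\leq s<k$. Does $\ex^*(n,K_{s,t}^k)=O(n^{1+\frac{s-1}{sk}})$ hold for every $t$?
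\end{question}

\medskip
\noindent\textbf{Labels shared by vertices.} Theorem \ref{thm:multi-labelled} holds for all proper labellings, whereas Theorem \ref{thm:main-labelled} requires a separating one. If this requirement could be dropped, the proof of Theorem \ref{thm:repeated} would give
$$f_r(n,K_{s,t}^k)=\Omega\left(n^{\frac r{r-1}\left(1-\frac{s-1}{sk}\right)}\right)\qquad(s\geq k).$$
Conlon and Tyomkyn \cite{CT} proved that $f_r(n,H)=O(n+n^{(rv-2)/((r-1)e)})$ when $H$ has $v$ vertices and $e$ edges. So the exponent above would be asymptotically correct as $t\to\infty$, whenever it is at least $1$.

\medskip
\noindent\textbf{Cycles of unbounded length.} All our results concern a fixed forbidden graph. They do not close the gap between $\Omega(n\log n)$ \cite{KMSV} and $O(n\log n\log\log n)$ \cite{ABSZZ} for properly coloured graphs with no rainbow cycle. Nor do they answer the questions on blow-ups of cycles raised in \cite{Jrainbow}.

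\end{document}
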